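# The query complexity of finding all equilibria of a zero-sum game is $\tilde\Theta(\min\{nk^2,n^2\})$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider an $n\times n$ zero-sum game in which at most $k$ rows and at most $k$ columns are used by optimal strategies. Maiti, Boczar, Jamieson and Ratliff showed that all its Nash equilibria can be found with $O(nk^5\log^2 n)$ entry queries, and that $\Omega(nk)$ queries are necessary. We close this gap up to one logarithm. We give a zero-error algorithm that makes $O(nk^2\log(en/k))$ expected queries without knowing $k$. We prove that $\Omega(\min\{nk^2,n^2\})$ queries are necessary, even when the equilibrium is unique. For every fixed $k\ge3$ the complexity is $\Theta(n\log n)$. Deterministic algorithms need $\Omega(n^{2-1/k})$ queries, but can be subquadratic for every fixed $k$.

## 1. Introduction

Let $A\in\mathbb R^{n\times n}$, $n\geq 2$, be a zero-sum game in which the row player maximizes. Let $\mathcal X_\star$ and $\mathcal Y_\star$ be the players' sets of optimal mixed strategies, so that $\mathcal X_\star\times\mathcal Y_\star$ is the set of all Nash equilibria. Put
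$$I_\star=\bigcup_{x\in\mathcal X_\star}\operatorname{supp}x,\qquad J_\star=\bigcup_{y\in\mathcal Y_\star}\operatorname{supp}y,\qquad k(A)=\max\{|I_\star|,|J_\star|\}.$$

A query reveals one entry of $A$. Let $R(n,k)$ be the least worst-case number of queries with which a randomized algorithm outputs $\mathcal X_\star\times\mathcal Y_\star$ with probability at least $2/3$ whenever $k(A)\le k$. Let $D(n,k)$ be the deterministic analogue. Logarithms are base 2.

### Previous results

The best bounds we know of for general $k$ are due to Maiti, Boczar, Jamieson and Ratliff [1].

- They find all equilibria with probability $1-\delta$ using $O(nk^5\log n\log(n/\delta))$ queries. If $|I_\star|$ and $|J_\star|$ are given, they use $O(nk^3\log n\log(n/\delta))$ queries.
- They show that zero-error algorithms need $\Omega(nk)$ expected queries.

They ask how to close this gap, and whether a deterministic algorithm can use $o(n^2)$ queries.

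Earlier, Auger et al. [2] obtained $O(k^{4k}n\log n)$ queries for $0/1$ games with a unique equilibrium. Fearnley and Savani [3] proved an $\Omega(n^2)$ bound when supports are unrestricted. For $k=1$, the case of a strict saddlepoint, $O(n)$ deterministic queries suffice [4], and Dallant [5] recently achieved deterministic $O(n)$ time.

### New results

**Theorem 1.** There is a randomized algorithm that always outputs $\mathcal X_\star\times\mathcal Y_\star$. It is not given $k=k(A)$, and it makes $O(nk^2\log(en/k))$ queries in expectation. For every $\delta\in(0,1)$, with probability at least $1-\delta$ it makes
$$O\big(nk^2\log(en/k)+nk\log(1/\delta)\big)$$
queries.

**Theorem 2.** For $1\le k\le n$, we have $R(n,k)=\Omega(\min\{nk^2,n^2\})$. This holds even if the equilibrium is promised to be unique.

So the correct exponent of $k$ is $2$, and supports of size $\sqrt n$ already force $\Omega(n^2)$ queries. The logarithm in Theorem 1 cannot be removed in general:

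**Theorem 3.** $R(n,3)=\Omega(n\log n)$, even if the equilibrium is promised to be unique. Hence $R(n,k)=\Theta(n\log n)$ for every fixed $k\ge3$.

By Markov's inequality, both lower bounds also apply to the expected cost of zero-error algorithms.

**Theorem 4.** For $n\ge8$ and $1\le k\le n/4$,
$$\tfrac18\,n^{2-1/k}\ \le\ D(n,k)\ \le\ O\big(k^3\,n^{2-1/(2k^2+1)}\log n\big).$$

The deterministic question of [1] therefore has a positive answer for every fixed $k$, and a negative answer for $k\ge\log n$.

Two matters remain open. Our randomized bounds differ by up to a factor $O(\log n)$ for intermediate $k$. Also, our randomized algorithm solves $n^{O(k)}$ linear programs, so it does not settle the question in [1] about polynomial running time for unbounded $k$.

### Credit for ideas

Searching over pairs of supports, and using strict complementarity to isolate the right pair, comes from [1]. We combine this with the folklore method for finding the winner of a tournament by random elimination. The construction for Theorem 2 is inspired by pointer functions [6, 7] and cheat sheets [8]. It uses a real-valued form of ramp secret sharing [9].

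## 2. Comparing supports

We use the classical strict complementarity theorem [10], also stated in [1]. If $V$ is the value of $A$, there are optimal $x,y$ with supports exactly $I_\star,J_\star$ such that $(Ay)_i<V$ for all $i\notin I_\star$ and $(x^\top A)_j>V$ for all $j\notin J_\star$.

A *candidate* is a pair $P=(I,J)$ of nonempty subsets of $[n]$. Its *size* is $\max\{|I|,|J|\}$. Its *lines* are the rows in $I$ and the columns in $J$. Write $P_\star=(I_\star,J_\star)$.

**Definition.** The candidate $(I,J)$ *passes* $(I',J')$ if there are probability vectors $x,y$ with supports exactly $I,J$, and a real number $v$, such that

- $(Ay)_i\le v$ for all $i\in I'$, strictly if $i\notin I$;
- $(x^\top A)_j\ge v$ for all $j\in J'$, strictly if $j\notin J$.

Whether this holds depends only on the entries in $(I'\times J)\cup(I\times J')$. It can be decided by linear programming.

**Lemma 5.**

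(a) $P_\star$ passes every candidate.

(b) Two distinct candidates cannot both pass each other.

(c) $P$ passes $([n],[n])$ if and only if $P=P_\star$.

(d) $P_\star$ and the entries in its lines determine $\mathcal X_\star\times\mathcal Y_\star$.

*Proof.* Part (a) is strict complementarity.

For (b), suppose $(I,J)$ and $(I',J')$ pass each other, with witnesses $(x,y,v)$ and $(x',y',v')$. Averaging the defining inequalities gives
$$x'^\top Ay\le v\le x^\top Ay'\le v'\le x'^\top Ay .$$
The four inequalities are strict if, respectively, $I'\not\subseteq I$, $J'\not\subseteq J$, $I\not\subseteq I'$, $J\not\subseteq J'$. None can be strict, so the candidates are equal.

For (c), a candidate that passes $([n],[n])$ also passes $P_\star$. Now apply (a) and (b).

For (d), every optimal row strategy is supported in $I_\star$. So $\mathcal X_\star$ is the set of optimal row strategies of the submatrix on $I_\star\times[n]$, padded with zeros. The same argument applies to $\mathcal Y_\star$. ∎

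The lower bounds use the following standard consequence of skew-symmetry.

**Lemma 6.** Let $A=-A^\top$, and let $x\ge0$ be a nonzero vector with support $S$. Suppose $Ax$ is zero on $S$ and negative off $S$. Then $x/\|x\|_1$ is optimal for both players. Moreover, every optimal strategy $x'$ of either player is supported in $S$ and has $Ax'=0$ on $S$.

*Proof.* The value is $0$, and a strategy $x'$ is optimal for either player exactly when $Ax'\le0$. In that case $0\ge x^\top Ax'=-x'^\top Ax\ge0$. Both products therefore vanish, which gives the claims. ∎

## 3. The algorithm: proof of Theorem 1

Run phases with $s=1,2,4,\dots$, capping $s$ at $n$. At the start of a phase, let $\mathcal F$ be the set of all candidates of size at most $s$. While $\mathcal F\neq\emptyset$, perform the following round.

1. Choose $P\in\mathcal F$ uniformly at random and read all its lines.
2. If $P$ passes $([n],[n])$, output the equilibria using Lemma 5(d) and halt.
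3. Otherwise delete from $\mathcal F$ the candidate $P$ and every candidate that does not pass $P$.

Steps 2 and 3 depend only on entries in the lines of $P$. So a round costs at most $2sn$ queries.

**Correctness.** By Lemma 5, any output is correct and $P_\star$ is never deleted. Hence the algorithm halts in the first phase with $s\ge k$.

**Cost.** Suppose $|\mathcal F|=M$ at the start of a round. By Lemma 5(b), there are at most $\binom M2$ ordered pairs $(Q,P)$ of distinct members of $\mathcal F$ such that $Q$ passes $P$. The expected number of survivors is therefore at most $\binom M2/M<M/2$.

Initially $|\mathcal F|\le(en/s)^{2s}$. Every phase has $s<2k$, and $s\log(en/s)$ is increasing on $[1,n]$. So initially $|\mathcal F|\le2^b$, where $b=\lceil4k\log(en/k)\rceil$. Markov's inequality gives, for every phase and every integer $j\geq 0$,
$$\Pr[\text{the phase has more than }b+j\text{ rounds}]\le2^{-j}.\tag{1}$$

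Number the phases $r=1,2,\dots$ backwards from the last. Phase $r$ has $s\le4k2^{-r}$, and by (1) it has at most $b+2$ rounds in expectation. The expected total cost is thus $O(nkb)$.

Also by (1), with probability at least $1-\delta$, every phase $r$ has at most $b+r+\lceil\log(1/\delta)\rceil$ rounds. The total cost is then at most
$$\sum_{r\ge1}8nk2^{-r}\big(b+r+\lceil\log(1/\delta)\rceil\big)=O\big(nkb+nk\log(1/\delta)\big).\qquad∎$$

## 4. The lower bound: proof of Theorem 2

We build a game with $m$ groups of $3m$ *cells*. Each cell holds a number that costs $\Omega(n)$ queries to find. Every group but one, the *winner*, contains a marked cell. Identifying the winner requires reading $\Omega(m^2)$ cells.

The difficulty is to make the equilibrium unique and of support $O(m)$. To achieve this, the winner's numbers encode the positions of all the marks. The game decodes them linearly, so that in every other group only the marked cell is played. Secret sharing hides the encoding from an algorithm that reads only a few of the winner's cells.

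Let
$$m=\min\{\lfloor(k-1)/8\rfloor,\lfloor\sqrt n/10\rfloor\}.$$
If $m<100$, it suffices to prove $\Omega(n)$. Let the first column be an unknown standard basis vector $e_i$, and let all other entries be $2$. The unique equilibrium is the strict saddlepoint $(i,1)$, and finding $i$ is unordered search.

From now on $m\ge100$. Put $N=n-1-2m-3m^2$, so that $N\ge0.9n\ge90m^2$. We show that $Nm^2/10^4$ queries do not suffice.

### 4.1 Secret sharing

Let $B=\{m+1,\dots,3m\}$. For $a\in[m]$ and $b\in B$, define
$$G_{ab}=\frac1{b-a}\in(0,1],\qquad g_a=\sum_{b\in B}G_{ab}.$$
Since $G$ is a Cauchy matrix, any $m$ of its $2m$ columns are linearly independent. So for each $\beta\in[m]^m$ and each $T\subseteq B$ with $|T|\le m$, we can fix a vector $e_{\beta,T}\in\mathbb R^B$ that vanishes on $T$ and satisfies $Ge_{\beta,T}=\beta$. Write $e_\beta=e_{\beta,\emptyset}$.

A *mask* is a uniformly random point $r$ of the Euclidean ball of radius $1/4$ centered at the origin in $\ker G$. Fix $\rho>0$, depending only on $m$, small enough that the following hold for all such $\beta,T$:
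$$\rho m^2\le\tfrac12,\qquad \|\rho e_\beta\|_\infty\le\tfrac14,$$
$$d_{\rm TV}\big(r|_T,\ (r+\rho e_\beta)|_T\big)\le\frac{4^{-m}}{100}.\tag{2}$$

To see that (2) can be met, note that $r+\rho e_\beta$ agrees on $T$ with $r+\rho(e_\beta-e_{\beta,T})$. The latter is a translate of $r$ within $\ker G$, so its total variation distance from $r$ tends to $0$ as $\rho\to0$. There are only finitely many pairs $(\beta,T)$.

### 4.2 The game

The matrix is skew-symmetric. Its $n$ strategies are:

- a base strategy $o$;
- strategies $u_a$ and $d_a$ for $a\in[m]$;
- *cells* $(a,b)\in[m]\times[3m]$, where $a$ is the cell's *group*;
- a set $H$ of $N$ further strategies.

A cell $(a,b)$ is a *selector* if $b\le m$, and a *share* if $b\in B$. An instance gives each cell a *cap* $z_{ab}>0$ and a *location* $\pi(a,b)\in H$.

We write vector coordinates in square brackets. The rows of $A$ other than row $o$ are defined by the linear forms
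$$\begin{aligned}
(Ax)[u_a]&=5m\,x[o]-\sum_{b=1}^{3m}x[a,b]-x[d_a],\\
(Ax)[d_a]&=x[u_a]-12m^3x[o],\\
(Ax)[h]&=\sum_{(a,b):\,\pi(a,b)=h}\frac{x[a,b]}{z_{ab}}-x[o]\qquad(h\in H),\\
(Ax)[a,b]&=\varphi_{ab}(x)-\frac{x[\pi(a,b)]}{z_{ab}}.
\end{aligned}$$
For a selector,
$$\varphi_{ab}(x)=x[u_a]-(1+\rho b^2+2bg_a)\,x[o]+\sum_{a'\in[m],\,b'\in B}2b\,G_{ab'}\,x[a',b'].$$
For a share,
$$\varphi_{ab}(x)=x[u_a]-x[o]-\sum_{a',b'\in[m]}2b'\,G_{a'b}\,x[a',b'].$$

These coefficients are skew-symmetric on the strategies other than $o$. Define row $o$ by skew-symmetry.

Only the entries between cells and $H$ depend on the instance. The entry between $(a,b)$ and $h$ is $\pm1/z_{ab}$ if $h=\pi(a,b)$, and is zero otherwise.

**Lemma 7.** Let $w\in[m]$ and $\beta\in[m]^m$. Call a cell *active* if it lies in group $w$ or equals $(a,\beta_a)$ for some $a\ne w$. Suppose that:

1. $z_{a\beta_a}=6m$ for every $a\ne w$;
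2. $z_{wb}=1$ for $b\le m$, and $z_{wb}\in[1/2,3/2]$ for $b\in B$;
3. $\sum_{b\in B}G_{ab}z_{wb}=g_a+\rho\beta_a$ for every $a\in[m]$;
4. $\pi$ is injective on the $4m-1$ active cells.

Then $A$ has a unique equilibrium, and both its supports have size $8m+1$. Among $d_1,\dots,d_m$, only $d_w$ is played.

*Proof.* Define $x$ by $x[o]=1$ and
$$\begin{gathered}
x[u_a]=1-\rho\beta_a^2,\qquad x[a,\beta_a]=5m\qquad(a\ne w),\\
x[u_w]=12m^3,\qquad x[d_w]=5m-\sum_bz_{wb},\\
x[w,b]=z_{wb},\qquad x[\pi(w,b)]=z_{wb}\,\varphi_{wb}(x)\qquad(b\in[3m]).
\end{gathered}$$
All other coordinates are zero. The definition is not circular, because $\varphi$ does not involve coordinates in $H$. We have $x[u_a]\ge1/2$ for all $a$, and $x[d_w]\ge m$ by condition 2.

For a selector, condition 3 gives
$$\varphi_{ab}(x)=x[u_a]-1+\rho\beta_a^2-\rho(b-\beta_a)^2.\tag{3}$$
The selectors have total weight at most $5m^2$, so for a share,
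$$x[u_a]-1-10m^3\le\varphi_{ab}(x)\le x[u_a]-1.\tag{4}$$
By (3) and (4), $\varphi_{wb}(x)>0$ for every $b$. So all the listed coordinates of $x$ are positive. There are $1+m+1+(4m-1)+3m=8m+1$ of them.

We now check the hypothesis of Lemma 6.

- $(Ax)[u_a]=0$ for every $a$.
- $(Ax)[d_w]=0$, and $(Ax)[d_a]<0$ for $a\ne w$.
- By conditions 1 and 4, $(Ax)[h]=0$ if $h$ is the location of a cell of group $w$. It equals $-1/6$ at the locations of the other active cells, and $-1$ on the rest of $H$.
- $(Ax)[w,b]=0$ by the definition of $x[\pi(w,b)]$.
- Let $a\ne w$. By (3), $\varphi_{a\beta_a}(x)=0$, and by condition 4, $x[\pi(a,\beta_a)]=0$. So $(Ax)[a,\beta_a]=0$. For $b\ne\beta_a$, (3) and (4) give $(Ax)[a,b]\le\varphi_{ab}(x)<0$.
- Finally, $x^\top Ax=0$ and the preceding items give $(Ax)[o]=0$.

Thus $x/\|x\|_1$ is optimal for both players.

For uniqueness, let $x'$ be optimal. By Lemma 6, $x'$ is supported in $\operatorname{supp}x$, and $Ax'=0$ there. These equations determine $x'$ from $x'[o]$, in the following order:

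1. Rows $\pi(w,b)$ determine the $x'[w,b]$, and row $d_w$ determines $x'[u_w]$.
2. Row $u_w$ determines $x'[d_w]$. For $a\neq w$, row $u_a$ determines $x'[a,\beta_a]$.
3. For $a\ne w$, row $(a,\beta_a)$ determines $x'[u_a]$. Rows $(w,b)$ determine the $x'[\pi(w,b)]$.

Hence $x'=x'[o]\cdot x$. ∎

### 4.3 The winner is hard to find

Choose the following independently: a uniform $w\in[m]$, a uniform $\beta\in[m]^m$, masks $r_1,\dots,r_m$, and a uniform location in $H$ for each cell.

Define *null caps* $z^0$ as follows. In every group $a$, the *marked* selector $(a,\beta_a)$ has cap $6m$, the other selectors have cap $1$, and the vector of share caps is $\mathbf 1+r_a$.

The actual caps $z$ arise from $z^0$ by two changes in group $w$:

1. Replace the cap of $(w,\beta_w)$ by $1$.
2. Add $\rho e_\beta$ to the vector of share caps.

Conditions 1–3 of Lemma 7 then always hold. Condition 4 fails with probability at most $\binom{4m}2/N<0.1$. So an algorithm as in Theorem 2 identifies $w$ with probability at least $0.9\cdot\frac23=0.6$.

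**Lemma 8.** Suppose each of several boxes has $L$ positions, one of which is marked, uniformly and independently across boxes. An algorithm that probes at most $q$ positions finds at most $4q/L$ marks in expectation.

*Proof.* A probe into a box with fewer than $L/2$ earlier probes finds a new mark with conditional probability at most $2/L$. Every other probe goes to a box that receives more than $L/2$ probes, and there are at most $2q/L$ such boxes. ∎

**Lemma 9.** An algorithm that reads at most $t=m^2/100$ of the caps $z_{ab}$ outputs $w$ with probability at most $0.07$.

*Proof.* We may fix the algorithm's coins. First run it on $z^0$. Call a group *inspected* if the run reads its marked selector or more than $m$ of its shares. Conditioning on the masks and applying Lemma 8, the expected number of inspected groups is at most $4t/m+t/m=0.05m$.

This run is independent of $w$. So with probability at least $1-0.05-1/m\ge0.94$, group $w$ is neither inspected nor output. On this event, change 1 does not affect the run. Hence, after change 1, with probability at least $0.94$ the algorithm reads at most $m$ shares of group $w$ and does not output $w$.

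Now fix $w$, $\beta$ and all masks other than $r_w$. For $T\subseteq B$ with $|T|\le m$, let $E_T$ be the event that the shares read in group $w$ are exactly those in $T$ and the output is not $w$. The event $E_T$ depends only on the caps of the shares in $T$. By (2), change 2 alters its probability by at most $4^{-m}/100$.

The events $E_T$ are disjoint, and there are at most $4^m$ of them. So on $z$ the algorithm fails with probability at least $0.93$. ∎

Finally, consider an algorithm that makes $q\le Nm^2/10^4$ queries to $A$. Say that it *hits* a cell if it queries an entry between that cell and its location. Condition on $z$ and apply Lemma 8. The expected number of cells hit is at most $4q/N\le0.04t$. So more than $t$ cells are hit with probability at most $0.04$.

We can simulate this algorithm with access only to the caps. We sample $\pi$ ourselves, read a cap when its cell is hit, and abort if more than $t$ caps are needed. By Lemma 9, the original algorithm identifies $w$ with probability at most $0.07+0.04<0.6$.

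Therefore $R(n,k)>Nm^2/10^4=\Omega(\min\{nk^2,n^2\})$. ∎

## 5. A logarithm is necessary: proof of Theorem 3

### The distribution

Define a symmetric distribution $\nu$ by
$$\nu(3^g)=\nu(-3^g)=2^{-g-2}\qquad(g=0,1,2,\dots).$$
Its entropy is $3$ bits.

Define a distribution $\mu$ on triples as follows. The triple $(1,1,1)$ has probability $1/4$. For each $g\ge1$, each of the three arrangements of $(3^g,-3^{g-1},-3^{g-1})$ has probability $2^{-g-2}$. Each marginal of $\mu$ is $\nu$, yet every triple in its support has positive sum.

Under $\mathbb P_0$, let $A$ be skew-symmetric with independent $\nu$-distributed entries above the diagonal. For a 3-element set $S\subseteq[n]$, define $\mathbb P_S$ in the same way, except that the triples $(A_{sj})_{s\in S}$, for $j\notin S$, are independent samples of $\mu$.

To form the hard input, choose $S$ uniformly, draw $A$ from $\mathbb P_S$, and overwrite the $S\times S$ block with rock–paper–scissors. By Lemma 6, each player's unique optimal strategy is uniform on $S$.

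### The analysis

Let $n$ be large, and put
$$t=\lfloor(\log n)/2000\rfloor,\qquad q=\lfloor nt/1000\rfloor,\qquad K=n^{1/4}.$$
By averaging over coins, it suffices to show that a deterministic algorithm making at most $q-3t$ queries finds $S$ with probability less than $2/3$.

Regard queries as distinct unordered pairs of indices. Call an index *heavy* once it lies in $t$ queried pairs. Append at most $3t$ queries so that the three output indices become heavy. There are now at most $q$ queries, and so at most $2q/t$ heavy indices.

For a given $S$, *stop* the run at the earlier of two moments:

- just before a query inside $S$ (call this event $E_{\rm in}$);
- just after some $i\in S$ becomes heavy (call this event $E_i$).

A successful run must stop. Overwriting the $S\times S$ block has no effect before the stop. So it suffices to bound the probability of stopping under $\mathbb P_S$, averaged over $S$.

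**Truncation.** Call $j\notin S$ *touched* if a pair $\{s,j\}$ with $s\in S$ is queried in the stopped run. At most $3t$ indices are touched. Let
$$W=\prod_{j\text{ touched}}\ \prod_{s\in S}\frac1{\nu(A_{sj})}.$$
When $j$ is first touched, its triple is a fresh sample of $\mu$. Hence $\mathbb E_S\log W\le9\cdot3t$, and
$$\mathbb P_S(W>K)\le\frac{27t}{\log K}\le0.054.\tag{5}$$

**Change of measure.** Fix $i\in S$. Row $i$ has the same law under $\mathbb P_S$ and $\mathbb P_0$. Condition on this entire row. Let $\Lambda_{S,i}$ be the likelihood ratio of the answers seen so far, under the conditioned $\mathbb P_S$ against the conditioned $\mathbb P_0$.

Under $\mathbb P_0$ this is a nonnegative martingale starting at $1$. Up to the stop it is a product of one factor for each touched $j$. That factor is a conditional probability divided by the $\nu$-probabilities of the observed entries $A_{sj}$ with $s\in S\setminus\{i\}$. Hence $\Lambda_{S,i}\le W$ up to the stop.

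Obtain $\tilde\Lambda_{S,i}$ by freezing $\Lambda_{S,i}$ at the stop, and setting it permanently to zero as soon as the frozen process exceeds $K$. This is a $\mathbb P_0$-supermartingale with values in $[0,K]$. For $E\in\{E_{\rm in},E_i\}$, its final value satisfies
$$\mathbb P_S(E,\ W\le K)\le\mathbb E_0\big[\tilde\Lambda_{S,i}\mathbf 1_E\big].\tag{6}$$

**Queries inside $S$.** Under $\mathbb P_0$ the full run is independent of $S$. By (6), the average over $S$ of $\mathbb P_S(E_{\rm in},W\le K)$ is at most
$$K\cdot 3q\Big/\binom n2=o(1).\tag{7}$$

**Heavy indices.** For fixed $i$, let $Z_i$ be the average of $\tilde\Lambda_{S,i}$ over all $S\ni i$. Conditioned on row $i$, it is a $\mathbb P_0$-supermartingale in $[0,K]$ starting at $1$.

A query containing $i$ does not change $Z_i$. Any other query $\{j,j'\}$ affects only the sets $S$ that contain $j$ or $j'$. These are at most a $4/(n-1)$ fraction of the sets containing $i$. So each step changes $Z_i$ by at most $4K/(n-1)$. By Azuma's inequality, the final value satisfies
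$$\mathbb P_0(Z_i>2)\le\exp\Big(-\frac{(n-1)^2}{32qK^2}\Big)=o(1/K).$$

The event $E_i$ implies that $i$ is heavy at the end of the full run. Using (6),
$$\binom n3^{-1}\sum_S\sum_{i\in S}\mathbb P_S(E_i,W\le K)\le\frac3n\sum_i\mathbb E_0\big[Z_i\mathbf 1_{i\text{ heavy}}\big]\le\frac3n\cdot2\cdot\frac{2q}t+o(1).\tag{8}$$

Adding (5), (7) and (8), the success probability is at most $0.054+0.012+o(1)<2/3$. ∎

## 6. Deterministic algorithms: proof of Theorem 4

### Lower bound

Let $d=\frac n2(2n)^{-1/k}$, and assume no query is repeated. Call a row or column *heavy* once it has received more than $d$ queries, counting the current one. Otherwise call it *light*. An adversary answers the query $(i,j)$ with

- $+1$ if row $i$ is light and column $j$ is heavy;
- $-1$ if row $i$ is heavy and column $j$ is light;
- $0$ otherwise.

Suppose the algorithm halts after at most $nd/2$ queries. Then $\ell\ge n/2$ rows are still light. Let $Z_j$ be the set of rows queried in column $j$ while that column was light, so $|Z_j|\le d$.

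Call a $k$-set of light rows *good* if it is contained in no $Z_j$. A uniformly random $k$-set of light rows lies in a given $Z_j$ with probability at most $(d/\ell)^k\le1/(2n)$. So at least half of the $\binom\ell k\ge4$ such sets are good. Good sets of columns are defined, and exist, symmetrically.

Given good sets $I$ and $J$, complete the matrix. Put $+1$ in the unqueried entries of $I\times J^c$, put $-1$ in those of $I^c\times J$, and put $0$ in all other unqueried entries. Then:

- The block $I\times J$ is zero.
- For $j\notin J$, the entries in $I\times\{j\}$ are nonnegative. One of them is $+1$, because $I\not\subseteq Z_j$.
- Symmetrically, for $i\notin I$, the entries in $\{i\}\times J$ are nonpositive and one of them is $-1$.

So $(I,J)$ passes $([n],[n])$, using uniform strategies and $v=0$. By Lemma 5, the completed game has $P_\star=(I,J)$.

Two different good sets $I$ thus give two games with $k(A)=k$ that are consistent with all answers and have different sets of equilibria. The algorithm errs on one of them. Hence $D(n,k)>nd/2\ge n^{2-1/k}/8$.

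### Upper bound

Put $\kappa=2k^2$, $p=n^{-1/(\kappa+1)}$ and $r=2\lceil16pn\rceil$. Then $rp^\kappa\ge32$.

Maintain a family $\mathcal F$, initially all candidates of size at most $k$. To *compare* $(I,J)$ and $(I',J')$, read the at most $\kappa$ entries in $(I\times J')\cup(I'\times J)$ and delete each of the two that does not pass the other. By Lemma 5, this deletes at least one of them and never deletes $P_\star$.

Suppose $M=|\mathcal F|>4r$. We show how to delete at least $M/8$ candidates using $O(k^2pn^2)$ queries.

**Popular lines.** Call a line *popular* if it belongs to more than $M/(8kr)$ candidates of $\mathcal F$. There are at most $16k^2r$ popular lines. Read them all.

**Batches.** Greedily extract disjoint *batches* of $r$ candidates, such that no two members of a batch share an unpopular line. A partly built batch rules out at most
$$r+r\cdot2k\cdot\frac M{8kr}<\frac M2$$
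candidates. So we can continue until the batches cover at least half of $\mathcal F$.

**Choosing entries.** Let $\Gamma$ contain each matrix position independently with probability $p$. Call two members of a batch *linked* if every position needed to compare them lies in a popular line or in $\Gamma$. Each pair is linked with probability at least $p^\kappa$.

Within a batch these events are independent. Indeed, each unpopular line belongs to at most one member. So a position whose row and column are both unpopular is needed by at most one pair.

Call a batch *bad* if it has $r/2$ members no two of which are linked. This has probability at most
$$2^r\exp\Big(-p^\kappa\binom{r/2}2\Big)\le2^r\exp(-p^\kappa r^2/16)\le2^re^{-2r}\le\tfrac18.$$
By Markov's inequality, some $\Gamma$ has $|\Gamma|\le2pn^2$ and makes at most half of the batches bad. These properties depend only on $\mathcal F$, the batches and $\Gamma$. So we can find such a $\Gamma$ by exhaustive search, without queries.

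Read $\Gamma$ and compare all linked pairs. Every batch that is not bad loses at least half of its members. So at least $M/8$ candidates are deleted, using at most $16k^2rn+2pn^2=O(k^2pn^2)$ queries.

**Finishing.** After $O(k\log n)$ such steps, $|\mathcal F|\le4r$. At most $4r$ further comparisons leave only $P_\star$. We read its lines and apply Lemma 5(d). The total number of queries is $O(k^3pn^2\log n)$, as claimed. ∎
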